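\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\MF}{\mathcal{F}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title{An upper bound theorem for products of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52A35, 05E45; Secondary 13F55, 05D05.}
\keywords{Leray complex, upper bound theorem, algebraic shifting, $f$-vector,
Cartesian product}

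\begin{abstract}
Consider $n$ Cartesian products of convex sets in
$\R^{d_1}\times\cdots\times\R^{d_m}$, no $r+1$ of which have a common point,
where $r\geq d_1+\cdots+d_m$. We determine, for every $k$, the largest possible
number of intersecting $k$-element subfamilies when there are two factors of
arbitrary dimensions, and when all factors but one are lines. This contains the
upper bound theorem of Kalai and Eckhoff and, in the same range of $r$,
Eckhoff's theorem for boxes. For any number of factors we determine the largest
number of intersecting $r$-element subfamilies and the largest total number of
intersecting subfamilies. All results hold for intersections of Leray
complexes. They are derived from a linear substitute for a partition of a
simplicial complex into intervals.
\end{abstract}

\maketitle

\section*{Introduction}

A basic question on intersection patterns asks how many $k$-element subfamilies
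of a family of $n$ convex sets in $\R^d$ can have a common point, if no point
lies in more than $r$ of the sets. The upper bound theorem of Kalai \cite{K84}
and Eckhoff \cite{E85} answers it for all $k$ at once: when $r\geq d$, nothing
is better than $r-d$ copies of $\R^d$ together with hyperplanes in general
position. The theorem extends to $d$-Leray complexes, see \cite{AKMM,K02}. For
axis-parallel boxes the answer is smaller, and it was found by Eckhoff
\cite{E88}. Here the hyperplanes have to be distributed evenly among the $d$
coordinate directions.

Convex sets and boxes are the two extreme cases of Cartesian products
$C_1\times\cdots\times C_m$ of convex sets $C_\nu\subset\R^{d_\nu}$. B\'ar\'any
and Kalai \cite[Problem 3.7]{BK} asked for Helly-type theorems for such
products. The nerve of a family of products is an intersection of $m$ complexes,
the $\nu$th of which is $d_\nu$-Leray. By a theorem of Kalai and Meshulam
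\cite{KM} it is $d$-Leray for $d=d_1+\cdots+d_m$, but the bound which this gives
ignores the product structure. The closest earlier result is due to Chakraborti,
Kim, Kim, Kim and Liu \cite{CKKKL}. They assume that all $d_\nu$ are equal to a
number $\delta$, and they find the sharp bound for $k=\delta+1$. Their proof
collects disjoint sets of non-faces of size $\delta+1$ from one factor after the
other. For larger $k$ one has to control how the non-faces of the different
factors overlap. Apart from the two classical cases, we know of no earlier exact
bound for larger $k$, or for factors of different dimensions.

There is a natural candidate for an extremal family. It consists of $r-d$ copies
of the whole space and, for each $\nu$, of cylinders over hyperplanes in general
position in $\R^{d_\nu}$. Our main result, Theorem~\ref{main}, says that for
every $k$ one of these families is extremal, provided that $m=2$, or that at
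most one $d_\nu$ exceeds $1$. This settles the upper bound problem, for
$r\geq d$, for products of two convex sets and for products of a convex set with
a box. The best distribution of the hyperplanes may depend on $k$, see
Example~\ref{depends}. For two factors of the same dimension it does not, see
Corollary~\ref{equal}. The optimal fractional Helly theorem for $k$-element
subfamilies follows in Corollary~\ref{fractional}.

It would be convenient to partition one of the Leray complexes into Boolean
intervals as prescribed by its algebraic shifting, and to estimate the other
complexes on each interval. Such a partition need not exist, as was shown by
Duval, Goeckner, Klivans and Martin \cite{DGKM}. In Theorem~\ref{decomposition}
we show that it always exists in a linear form, in which the bottom of an
interval is replaced by a product of linear forms. The construction follows the
use of iterated homology by Stanley \cite{S93} and by Duval and Zhang \cite{DZ},
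who obtained decompositions into Boolean trees. The advantage of the linear form
is that it can be intersected with an arbitrary second complex
(Corollary~\ref{intersect}). What remains is an optimization over shifted
complexes, and this is carried out in Proposition~\ref{weights}.

For three or more factors, at least two of which have dimension greater than
$1$, we do not obtain the sharp bound for every individual $k$. In the last
section we prove, for all $m$ and all dimensions, the sharp bound for the value
of the $f$-polynomial at any positive number (Theorem~\ref{values}). It gives
the exact maxima for $k=r$ and for the total number of intersecting subfamilies,
and it contains the theorem of \cite{CKKKL}. It also gives a sharp bound for the
multiplicity of a sum of monomial ideals in terms of the regularities of the
summands (Corollary~\ref{multiplicity}).

\section{Preliminaries}
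\label{pre}

We collect the notation and the known facts on which the proofs depend.

\subsection{Leray complexes}
A \emph{simplicial complex} $\Delta$ on a finite set $V$ is a non-empty family
of subsets of $V$ which is closed under taking subsets. We do not require that
all singletons are faces. The \emph{$f$-polynomial} of $\Delta$ is
\[
f_\Delta(t)=\sum_{F\in\Delta}t^{|F|}=\sum_{k\geq0}f_{k-1}(\Delta)t^k .
\]
For polynomials $P$ and $Q$ we write $P\preceq Q$ if no coefficient of $Q-P$ is
negative. The subcomplex induced on $W\subset V$ is denoted by $\Delta[W]$, and
is regarded as a complex on $W$. We set $[n]=\{1,\ldots,n\}$ and
$\N=\{0,1,2,\ldots\}$.

\begin{defn}
The complex $\Delta$ is \emph{$\delta$-Leray} if
$\widetilde H_j(\Delta[W];\Q)=0$ for all $W\subset V$ and all $j\geq\delta$.
\end{defn}

Induced subcomplexes of a $\delta$-Leray complex are $\delta$-Leray. A minimal
non-face induces the boundary of a simplex. Hence a $\delta$-Leray complex has
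the \emph{Helly property}: a set is a face as soon as all its subsets with at
most $\delta+1$ elements are faces.

The \emph{nerve} of a finite family of sets is the complex of its subfamilies
with a common point. The nerve of a family of convex sets in $\R^\delta$ is
$\delta$-Leray \cite{W}. Cartesian products have a common point if and only if
their projections to each factor do. So the nerve of a family of products of
convex sets in $\R^{d_1}\times\cdots\times\R^{d_m}$ has the form
$\Delta_1\cap\cdots\cap\Delta_m$, where $\Delta_\nu$ is $d_\nu$-Leray.

\subsection{The extremal complexes}
Let $N_a(i)$ be the number of vectors in $\N^a$ with coordinate sum $i$. Then
$N_a(0)=1$, $N_0(i)=0$ for $i>0$, and $N_a(j)=\sum_{i\leq j}N_{a-1}(i)$ for
$a\geq1$. The complex of all subsets with at most $\delta$ elements of a set of
size $a+\delta$ has the $f$-polynomial
\begin{equation}\label{skeleton}
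B_{a,\delta}(t)=\sum_{j=0}^{\delta}\binom{a+\delta}{j}t^j
=\sum_{i=0}^{\delta}N_a(i)\,t^i(1+t)^{\delta-i}.
\end{equation}
The second expression is the usual formula for its $h$-vector.

Throughout the paper $d_1,\ldots,d_m$ are positive integers and
\[
d=d_1+\cdots+d_m,\qquad d\leq r\leq n,\qquad c=n-r .
\]

\begin{defn}\label{model}
Let $\ba=(a_1,\ldots,a_m)\in\N^m$ with $|\ba|=a_1+\cdots+a_m=c$. Divide $[n]$
into sets $V_0,V_1,\ldots,V_m$ with $|V_0|=r-d$ and $|V_\nu|=a_\nu+d_\nu$ for
$\nu\geq1$. We let $M(\ba)$ be the complex of all $F\subset[n]$ such that
$|F\cap V_\nu|\leq d_\nu$ for $\nu=1,\ldots,m$.
\end{defn}

The facets of $M(\ba)$ have $r$ elements, and
\begin{equation}\label{fmodel}
f_{M(\ba)}(t)=(1+t)^{r-d}\prod_{\nu=1}^mB_{a_\nu,d_\nu}(t).
\end{equation}
Represent the elements of $V_0$ by the whole space. For $\nu\geq 1$ choose
$|V_\nu|$ hyperplanes in general position in $\R^{d_\nu}$, and represent the
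elements of $V_\nu$ by their preimages under the $\nu$th projection. The nerve
of this family of products is $M(\ba)$. For factors of equal dimension this is
the example of \cite{CKKKL}.

\subsection{Algebraic shifting}
A complex on $[n]$ is \emph{shifted} if a face remains a face whenever one of
its elements is replaced by a smaller element which it does not contain.

Let $E$ be the exterior algebra of the real vector space with basis
$e_1,\ldots,e_n$. It has the monomial basis $e_F$, $F\subset[n]$. For a complex
$\Gamma$ on $[n]$, the \emph{exterior face ring} $\R\{\Gamma\}$ is the quotient
of $E$ by the ideal spanned by the $e_F$ with $F\notin\Gamma$. Its Hilbert
series is $f_\Gamma(t)$.

Linear forms are called \emph{generic} if their coefficients are algebraically
independent over $\Q$. Fix generic linear forms $y_1,\ldots,y_n$, and let $y_A$,
$A\subset[n]$, be the monomials in them. Order sets of the same size by letting
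$A'<A$ if the least element of the symmetric difference lies in $A'$. The
\emph{exterior algebraic shifting} $\Gamma^e$ consists of those $A$ for which
the image of $y_A$ in $\R\{\Gamma\}$ is not a linear combination of the images
of the $y_{A'}$ with $A'<A$.

\begin{prop}[{\cite{BjK,K02,AH}; see also \cite[Chapter 11]{HH}}]
\label{shifting}
The family $\Gamma^e$ is a shifted simplicial complex with the same
$f$-polynomial as $\Gamma$. If $\Gamma$ is $\delta$-Leray, then so is
$\Gamma^e$.
\end{prop}

For $0\leq s\leq n$ we define
\[
\rho_s(\Gamma)=\Hilb\bigl(y_1\wedge\cdots\wedge y_s\wedge\R\{\Gamma\},\,t\bigr).
\]
The sets of a given size which contain $[s]$ form an initial segment of the
order above. Therefore
\begin{equation}\label{rho}
\rho_s(\Gamma)=\sum_{A\in\Gamma^e,\ [s]\subset A}t^{|A|}.
\end{equation}
Multiplication by a product of linear forms has its largest rank, in each
degree, when the forms are generic. Thus for every product $g$ of $s$ linear
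forms we have
\begin{equation}\label{generic}
\Hilb\bigl(g\wedge\R\{\Gamma\},\,t\bigr)\preceq\rho_s(\Gamma).
\end{equation}
For a complex on an arbitrary finite set, these notions are defined after
numbering the elements of that set.

For $A\subset[n]$ let $s(A)$ be the largest $s\geq0$ with $[s]\subset A$. We
call
\[
i(A)=|A|-s(A)\qquad\text{and}\qquad a(A)=n-|A|
\]
the \emph{index} and the \emph{level} of $A$. For $A\neq[n]$ we put
$A^+=A\cup\{s(A)+1\}$. A face $A\neq[n]$ of a shifted complex $\Omega$ is a
facet if and only if $A^+\notin\Omega$.

Starting from a face $G$ of $\Omega$, apply the operation $+$ as long as the
result is a face. The process ends at the facet $A$ precisely when
$A\setminus[s(A)]\subset G\subset A$. So these intervals partition $\Omega$
(compare \cite{BW}), and
\begin{equation}\label{intervals}
f_\Omega(t)=\sum_{A\text{ facet of }\Omega}t^{i(A)}(1+t)^{s(A)}.
\end{equation}

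\section{A linear decomposition of a simplicial complex}

The aim of this section is to transfer the partition behind
\eqref{intervals} from $\Gamma^e$ to $\Gamma$, in a linear form. Let
$C(\Gamma)\subset E$ be the span of the $e_F$ with $F\in\Gamma$. For
$F\subset[n]$ let $E_F$ be the subalgebra of $E$ generated by the $e_v$ with
$v\in F$.

\begin{thm}\label{decomposition}
Let $\Gamma$ be a simplicial complex on $[n]$. To each facet $A$ of $\Gamma^e$
one can assign a face $F_A\in\Gamma$ with $|F_A|=|A|$, and a product $g_A$ of
$i(A)$ linear forms in $E_{F_A}$, such that
\[
C(\Gamma)=\bigoplus_{A\text{ facet of }\Gamma^e}g_A\wedge E_{F_A}.
\]
\end{thm}

\begin{proof}
Give $E$ the inner product for which the $e_F$ are orthonormal, and let
$\partial_j$ be the adjoint of left multiplication by $y_j$. This is the
antiderivation which sends a linear form $w$ to $\langle y_j,w\rangle$. The
operators $\partial_j$ anticommute, have square zero and preserve $C(\Gamma)$.
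For $T\subset[n]$ let $\partial_T$ be the product of the $\partial_j$, $j\in T$,
in increasing order. Put $C^s=\partial_{[s]}C(\Gamma)$ for $0\leq s\leq n$, and
$C^{n+1}=0$.

On $C(\Gamma)$, the operator $\partial_{[s]}$ is, up to sign, the transpose of
multiplication by $y_{[s]}$ on $\R\{\Gamma\}$. Hence the part of degree $k-s$ of
$C^s$ has dimension $\rho_{s,k}$, the coefficient of $t^k$ in $\rho_s(\Gamma)$.
We set $\rho_{n+1,k}=0$.

By descending induction on $s$ we choose pairwise disjoint subsets
$\MF_n,\ldots,\MF_0$ of $\Gamma$ such that, for each $s$, the elements
\begin{equation}\label{basis}
\partial_T\partial_{[s]}e_F,\qquad F\in\MF_q,\quad q\geq s,\quad
T\subset\{s+1,\ldots,q\},
\end{equation}
form a basis of $C^s$.

Suppose that $\MF_q$ has been chosen for all $q>s$, and consider the elements
\eqref{basis} with $q>s$. They belong to $C^s$. Those with $s+1\in T$ are, up to
sign, the given basis of $C^{s+1}$, and they are annihilated by
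$\partial_{s+1}$. Those with $s+1\notin T$ are mapped by $\partial_{s+1}$, up to
sign, bijectively onto the same basis. Hence all of them together are linearly
independent. (For $s=n$ there are no such elements.) Since the vectors
$\partial_{[s]}e_F$ with $F\in\Gamma$ span $C^s$, we can complete to a basis
with some of these vectors. Let $\MF_s$ be the set of the faces which are used.
It is disjoint from $\MF_q$ for $q>s$, because for $F\in\MF_q$ the vector
$\partial_{[s]}e_F$ is already present. This completes the induction.

Comparing dimensions in degree $k-s$, we find that the number of faces in
$\MF_s$ with $k$ elements is
\[
\rho_{s,k}-\rho_{s+1,k}-\rho_{s+1,k+1}.
\]
By \eqref{rho}, the difference $\rho_{s,k}-\rho_{s+1,k}$ counts the faces $A$ of
$\Gamma^e$ with $|A|=k$ and $s(A)=s$. The number $\rho_{s+1,k+1}$ counts those
among them for which $A^+$ is a face. So there is a bijection $A\mapsto F_A$
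from the facets of $\Gamma^e$ to $\bigcup_s\MF_s$ with $|F_A|=|A|$ and
$F_A\in\MF_{s(A)}$.

Finally let $F=F_A$, $k=|A|$ and $s=s(A)$. Since $\partial_{[s]}e_F\neq0$, the
functionals $\langle y_j,\cdot\,\rangle$ with $j\leq s$ are linearly independent
on the linear forms of $E_F$. Choose a basis $w_1,\ldots,w_k$ of these linear
forms such that, for $j\leq s$, the product $\langle y_j,w_l\rangle$ is $1$ if
$l=j$ and $0$ otherwise. Then $e_F$ is a non-zero multiple of
$w_1\wedge\cdots\wedge w_k$. For $T\subset[s]$, the element $\partial_Te_F$ is
therefore a non-zero multiple of the product of the $w_l$ with $l\notin T$.
These elements span $g_A\wedge E_F$, where
$g_A=w_{s+1}\wedge\cdots\wedge w_k$. Thus the basis \eqref{basis} of
$C^0=C(\Gamma)$ gives the required decomposition.
\end{proof}

If all $g_A$ were monomials, the theorem would give a partition of $\Gamma$ into
intervals. By \cite{DGKM} this cannot always be achieved, even when $\Gamma$ is
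Cohen--Macaulay. For counting purposes the linear decomposition is enough.

\begin{cor}\label{intersect}
With the notation of Theorem~\ref{decomposition}, every simplicial complex
$\Sigma$ on $[n]$ satisfies
\[
f_{\Gamma\cap\Sigma}(t)\preceq
\sum_{A\text{ facet of }\Gamma^e}\rho_{i(A)}\bigl(\Sigma[F_A]\bigr).
\]
\end{cor}

\begin{proof}
Let $\pi\colon E\to\R\{\Sigma\}$ be the quotient map. The space $\pi(C(\Gamma))$
has the Hilbert series $f_{\Gamma\cap\Sigma}(t)$. It is the sum of the spaces
$\pi(g_A\wedge E_{F_A})$. As $\pi$ is an algebra homomorphism and
$\pi(E_{F_A})=\R\{\Sigma[F_A]\}$, such a space equals
$g_A\wedge\R\{\Sigma[F_A]\}$. Now apply \eqref{generic}.
\end{proof}

\section{The facets of a shifted Leray complex}

In order to use Corollary~\ref{intersect} we need to know how the facets of
$\Gamma^e$ can be distributed over the levels and the indices. We first dispose
of the facets with fewer than $r$ elements.

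\begin{prop}\label{reduction}
Let $\Gamma$ be a $\delta$-Leray complex on $[n]$, where $\delta\leq r$. There
is a shifted complex $\Omega$ on $[n]$, all of whose facets have level at most
$c$ and index at most $\delta$, with the following property. To each facet $A$
of $\Omega$ with $|A|>r$ one can assign a face $F_A\in\Gamma$ with $|F_A|=|A|$,
such that for every complex $\Sigma$ on $[n]$,
\begin{equation}\label{reduced}
f_{\Gamma\cap\Sigma}(t)\preceq\sum_{|A|>r}\rho_{i(A)}\bigl(\Sigma[F_A]\bigr)
+\sum_{|A|=r}t^{i(A)}(1+t)^{r-i(A)}.
\end{equation}
Both sums are taken over facets of $\Omega$.
\end{prop}

\begin{proof}
Suppose that $A\in\Gamma^e$ has index greater than $\delta$. Then the $\delta+1$
largest elements of $A^+$ belong to $A$. Since $\Gamma^e$ is shifted, all
subsets of $A^+$ with $\delta+1$ elements are faces. By
Proposition~\ref{shifting} and the Helly property, $A^+\in\Gamma^e$. Hence the
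facets of $\Gamma^e$ have index at most $\delta$.

Let $L$ be the complex of all sets with at most $\delta$ elements outside
$[r-\delta]$, and put $\Omega=\Gamma^e\cup L$. This complex is shifted. The
facets of $L$ have $r$ elements and index at most $\delta$. Moreover $L$
contains every set which has at most $r$ elements and index at most $\delta$.
It follows that a facet of $\Omega$ is either a facet of $L$, or a facet of
$\Gamma^e$ with more than $r$ elements. All facets of $\Gamma^e$ with more than
$r$ elements occur, and for these we take the faces $F_A$ of
Theorem~\ref{decomposition}.

By \eqref{rho} we always have
$\rho_{i(A)}(\Sigma[F_A])\preceq t^{i(A)}(1+t)^{s(A)}$. Using this and
\eqref{intervals}, we see that the terms with $|A|\leq r$ in
Corollary~\ref{intersect} contribute at most
\[
f_{\Gamma^e}(t)-\sum_{|A|>r}t^{i(A)}(1+t)^{s(A)}\preceq
f_{\Omega}(t)-\sum_{|A|>r}t^{i(A)}(1+t)^{s(A)}.
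\]
By \eqref{intervals} for $\Omega$, the right-hand side is the second sum in
\eqref{reduced}.
\end{proof}

The next proposition says that, for suitable weights, it is best to have all
facets on one level. Its proof uses the description of a shifted complex by
order ideals of monomials, one for each level, which appears in the work of
Adiprasito, Bj\"orner and Goodarzi \cite{ABG}. We recall the part that we need.

\begin{prop}\label{weights}
Let $0\leq\ell\leq\delta\leq r$, and let $\Omega$ be a shifted complex on $[n]$
whose facets have level at most $c$ and index at most $\delta$. For
$0\leq a\leq c$ and $0\leq i\leq\delta$ let $w_a(i)$ be real numbers which are
positive for $i\leq\ell$ and zero for $i>\ell$. Assume that, for
$1\leq a\leq c$, the quotient
\begin{equation}\label{ratio}
R_a(i)=\frac{w_a(i)+w_a(i+1)+\cdots+w_a(\ell)}{w_{a-1}(i)}
\end{equation}
is a non-increasing function of $i\in\{0,\ldots,\ell\}$. Then
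\[
\sum_{A\text{ facet of }\Omega}w_{a(A)}(i(A))\leq\max_{0\leq a\leq c}W_a,
\qquad\text{where}\quad W_a=\sum_{i=0}^{\ell}N_a(i)w_a(i).
\]
\end{prop}

\begin{proof}
Let $A$ be a set of level $a\leq c$. Let $z_1<\cdots<z_a$ be the elements of
$[n]\setminus A$, and put $z_{a+1}=n+1$. We encode $A$ by the vector
$\mu\in\N^a$ with $\mu_l=z_{l+1}-z_l-1$. Its coordinate sum $|\mu|$ is the index
of $A$. Since $\delta\leq n-a$, every vector in $\N^a$ with $|\mu|\leq\delta$
encodes exactly one set. The set $A^+$ is encoded by $(\mu_2,\ldots,\mu_a)$.

Let $o_a(i)$ be the number of faces of $\Omega$ of level $a$ and index $i$.
Lowering a positive coordinate $\mu_l$ by one raises each of $z_1,\ldots,z_l$ by
one. As $\Omega$ is shifted, this turns a face into a face. Count the pairs
$(\mu,l)$, where $\mu$ encodes a face of index $i+1$, with multiplicity $\mu_l$,
and lower $\mu_l$. This gives
\[
(i+1)\,o_a(i+1)\leq(i+a)\,o_a(i)\qquad\text{for } i<\delta .
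\]
The numbers $N_a(i)$ satisfy this relation with equality. Therefore
$q_a(i)=o_a(i)/N_a(i)$ is a non-increasing function of $i$, on the range of all
$i\leq\delta$ with $N_a(i)>0$. It takes values in $[0,1]$.

Let $S_a$ be the total weight of the facets of level $a$, and set
\[
Q_a=\frac1{W_a}\sum_{i=0}^\ell o_a(i)w_a(i)\in[0,1],\qquad Q_{-1}=0.
\]
We claim that
\begin{equation}\label{telescope}
S_a\leq W_a(Q_a-Q_{a-1})\qquad\text{for } 0\leq a\leq c.
\end{equation}
For $a=0$ equality holds, so let $a\geq1$. A face of level $a$ fails to be a
facet exactly when $(\mu_2,\ldots,\mu_a)$ encodes a face, and in that case
$\mu_1$ is arbitrary. Hence there are $o_a(j)-\sum_{i\leq j}o_{a-1}(i)$ facets
of level $a$ and index $j\leq\delta$. Consequently
\[
S_a=W_aQ_a-\sum_{i=0}^\ell o_{a-1}(i)\,w_{a-1}(i)\,R_a(i).
\]
In the same way, $N_a(j)=\sum_{i\leq j}N_{a-1}(i)$ gives
$W_a=\sum_{i=0}^\ell N_{a-1}(i)w_{a-1}(i)R_a(i)$.

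Let $\mathbb E$ be the expectation for the distribution which gives $i$ the
probability $N_{a-1}(i)w_{a-1}(i)/W_{a-1}$. Both $q_{a-1}$ and $R_a$ are
non-increasing on its support. By Chebyshev's sum inequality,
\begin{align*}
\sum_{i=0}^\ell o_{a-1}(i)w_{a-1}(i)R_a(i)&=W_{a-1}\,\mathbb E[q_{a-1}R_a]\\
&\geq W_{a-1}\,\mathbb E[q_{a-1}]\,\mathbb E[R_a]=Q_{a-1}W_a .
\end{align*}
This proves \eqref{telescope}. Since $S_a\geq0$, the differences $Q_a-Q_{a-1}$
are non-negative. Their sum is $Q_c\leq1$. Adding the inequalities
\eqref{telescope} gives the assertion.
\end{proof}

\section{The face numbers of an intersection of Leray complexes}

It remains to estimate the terms $\rho_i(\Sigma[F_A])$ in \eqref{reduced} and to
check the condition on \eqref{ratio}. For a single Leray complex the estimate
comes from Kalai's proof of the upper bound theorem by shifting.

\begin{lem}\label{single}
Let $\Sigma$ be a $\delta$-Leray complex on a set of size $r+b$, where
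$b\geq0$, and assume that its faces have at most $r$ elements. Then
\[
\rho_i(\Sigma)\preceq t^i(1+t)^{r-\delta-i}B_{b,\delta}(t)
\qquad\text{for } 0\leq i\leq r-\delta .
\]
\end{lem}

\begin{proof}
Suppose that a face of $\Sigma^e$ has $\delta+1$ elements outside $[r-\delta]$.
As $\Sigma^e$ is shifted, all subsets of $[r+1]$ with $\delta+1$ elements are
then faces. The Helly property gives $[r+1]\in\Sigma^e$, which is impossible
because $f_{\Sigma^e}=f_\Sigma$. So every face of $\Sigma^e$ has at most
$\delta$ elements outside $[r-\delta]$, and the lemma follows from \eqref{rho}.
\end{proof}

Next we consider intersections of $1$-Leray complexes. For $p\geq1$ and
$b\geq0$ write $b=b_1+\cdots+b_p$ with non-negative integers $b_\nu$ which
differ by at most one, and put
\[
T_{b,p}(t)=\prod_{\nu=1}^pB_{b_\nu,1}(t)
=\prod_{\nu=1}^p\bigl(1+(b_\nu+1)t\bigr).
\]
We also put $T_{b,0}=1$. Splitting off a largest part shows that
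\begin{equation}\label{turan}
T_{b,p}=T_{b-1,p}+t\,T_{b-\lceil b/p\rceil,\,p-1}\qquad\text{for } b,p\geq1 .
\end{equation}
The proof of the following lemma adapts the classical induction for boxes, in
which one removes a box that ends first in some direction; compare \cite{E88}.

\begin{lem}\label{chordal}
Let $\Sigma$ be the intersection of $p$ complexes on a set $W$, each of which is
$1$-Leray. Assume that $|W|\leq r+b$, where $b\geq0$, and that the faces of
$\Sigma$ have at most $r$ elements. Then
\[
\rho_i(\Sigma)\preceq t^i(1+t)^{r-p-i}T_{b,p}(t)
\qquad\text{for } 0\leq i\leq\min\{r-p,|W|\}.
\]
\end{lem}

\begin{proof}
Let $y_1,\ldots,y_i$ be generic linear forms, and write $Z(\Sigma)$ for the
Hilbert series of $\R\{\Sigma\}/(y_1,\ldots,y_i)$. The ideal
$y_{[i]}\wedge\R\{\Sigma\}$ is a quotient of this algebra, with degrees shifted
by $i$. So it suffices to prove that
\begin{equation}\label{quotient}
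Z(\Sigma)\preceq(1+t)^{r-p-i}T_{b,p}(t)\qquad\text{whenever } i\leq r-p.
\end{equation}
We do this for all $r$, $b$ and $p$ by induction on $|W|$. We allow $p=0$, in
which case $\Sigma$ is the full simplex on $W$.

If $|W|\leq r$, then $Z(\Sigma)\preceq(1+t)^{r-i}$, and \eqref{quotient} follows
from $(1+t)^p\preceq T_{b,p}$. Now let $|W|>r$. Then $p\geq1$. Since $T_{b,p}$
increases with $b$, we may assume that $b=|W|-r$. We may also add all singletons
to each of the $p$ complexes, because this keeps the hypotheses and does not
decrease $Z(\Sigma)$.

The $\nu$th complex is then the clique complex of a graph, by the Helly
property, and this graph has no induced cycle of length at least four. By
Dirac's theorem \cite{D} it has a vertex $v_\nu$ whose closed neighborhood
$U_\nu$ is a clique. The set $U_1\cap\cdots\cap U_p$ is a face of $\Sigma$, so
it has at most $r$ elements. Hence
$|W\setminus U_\nu|\geq\lceil b/p\rceil$ for some $\nu$. Put $v=v_\nu$ and
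$W'=U_\nu\setminus\{v\}$.

We regard $\lk_\Sigma(v)=\{F\colon v\notin F,\ F\cup\{v\}\in\Sigma\}$ as a
complex on $W'$. The $\nu$th complex imposes no condition on it. In each of the
other complexes the link of $v$ is an induced subcomplex. So $\lk_\Sigma(v)$ is
an intersection of $p-1$ complexes which are $1$-Leray. Its faces have at most
$r-1$ elements, and $|W'|\leq(r-1)+(b-\lceil b/p\rceil)$.

The ideal $e_v\wedge\R\{\Sigma\}$ is isomorphic to $\R\{\lk_\Sigma(v)\}$ with
degrees shifted by one, and the quotient by it is
$\R\{\Sigma[W\setminus\{v\}]\}$. The forms $y_j$ act on these two algebras
through their restrictions, which are again generic. Since reduction modulo
$y_1,\ldots,y_i$ is right exact,
\[
Z(\Sigma)\preceq Z(\Sigma[W\setminus\{v\}])+t\,Z(\lk_\Sigma(v)).
\]
The induction hypothesis applies to both terms, because
$i\leq r-p=(r-1)-(p-1)$. Together with \eqref{turan} it yields \eqref{quotient}.
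\end{proof}

Call a sequence $u=(u_0,u_1,\ldots)$ \emph{log-concave of length $k$} if
$u_j>0$ for $j\leq k$, $u_j=0$ for $j>k$, and $u_{j+1}/u_j$ is non-increasing
for $0\leq j\leq k$. For such a sequence,
\begin{equation}\label{logconcave}
u_{p+1}u_q\leq u_pu_{q+1}\qquad\text{whenever } q\leq p.
\end{equation}
For $x\geq0$, the sequence $(u_j+xu_{j+1})_{j\geq0}$ is again log-concave of
length $k$. Indeed, for $j<k$ its $j$th ratio lies between $u_{j+2}/u_{j+1}$ and
$u_{j+1}/u_j$.

\begin{lem}\label{monotone}
Let $u$ be log-concave of length $k$, let $\delta\geq0$, and put
$g_b(j)=\sum_{l=0}^{\delta}N_b(l)u_{j+l}$. Then, for $b\geq0$ and $\ell\leq k$,
the quotient
\[
\frac{g_b(i)+g_b(i+1)+\cdots+g_b(\ell)}{g_{b+1}(i)}
\]
is a non-increasing function of $i\in\{0,\ldots,\ell\}$.
\end{lem}

\begin{proof}
Put $D(j)=g_{b+1}(j)-g_{b+1}(j+1)$ for $j<\ell$, and $D(\ell)=g_{b+1}(\ell)$.
Then $g_{b+1}(i)=D(i)+\cdots+D(\ell)$. The reciprocal of the quotient in the
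lemma is thus the average of the numbers $D(j)/g_b(j)$, $i\leq j\leq\ell$, with
the positive weights $g_b(j)$. So it suffices to show that $D(j)/g_b(j)$ is
non-decreasing in $j$.

Since $N_{b+1}(l)-N_{b+1}(l-1)=N_b(l)$ for $l\geq1$, we have
\[
\frac{D(j)}{g_b(j)}=1-N_{b+1}(\delta)\,\frac{u_{j+\delta+1}}{g_b(j)}
\qquad\text{for } j<\ell .
\]
By \eqref{logconcave}, $u_{j+\delta+2}u_{j+l}\leq u_{j+\delta+1}u_{j+l+1}$ for
$0\leq l\leq\delta$. Multiplying by $N_b(l)$ and summing over $l$ gives
$u_{j+\delta+2}\,g_b(j)\leq u_{j+\delta+1}\,g_b(j+1)$. Hence $D(j)/g_b(j)$ is
non-decreasing and at most $1$ for $j<\ell$. Finally
$D(\ell)/g_b(\ell)=g_{b+1}(\ell)/g_b(\ell)\geq1$.
\end{proof}

We can now prove the upper bound theorem.

\begin{thm}\label{main}
Suppose that $m=2$, or that at most one of $d_1,\ldots,d_m$ exceeds $1$. Let
$\Delta=\Delta_1\cap\cdots\cap\Delta_m$, where $\Delta_\nu$ is a $d_\nu$-Leray
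complex on $[n]$. If the faces of $\Delta$ have at most $r$ elements, where
$d\leq r\leq n$, then
\[
f_{k-1}(\Delta)\leq\max_{|\ba|=n-r}f_{k-1}(M(\ba))\qquad\text{for all } k .
\]
For each $k$, the bound is attained by the nerve of a family of $n$ Cartesian
products of convex sets in $\R^{d_1}\times\cdots\times\R^{d_m}$.
\end{thm}

\begin{proof}
The last assertion was explained after Definition~\ref{model}. For $m=1$ the
inequality is Lemma~\ref{single} with $i=0$. So let $m\geq2$, and number the
complexes in such a way that $m=2$ or $d_2=\cdots=d_m=1$. Put
$\Sigma=\Delta_2\cap\cdots\cap\Delta_m$ and $d'=d-d_1$, and define
\[
\Phi_b=\begin{cases}B_{b,d_2},&\text{if } m=2,\\
T_{b,m-1},&\text{if } m>2.\end{cases}
\]
In both cases $\Phi_0=(1+t)^{d'}$.

If $F\in\Delta_1$, then $\Sigma[F]=\Delta[F]$, so the faces of $\Sigma[F]$ have
at most $r$ elements. For $|F|=r+b$ and $i\leq d_1\leq r-d'$,
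Lemmas~\ref{single} and~\ref{chordal} give
$\rho_i(\Sigma[F])\preceq t^i(1+t)^{r-d'-i}\Phi_b$. We apply
Proposition~\ref{reduction} with $\Gamma=\Delta_1$ and $\delta=d_1$. Since
$|A|=r+c-a(A)$, we obtain
\begin{equation}\label{total}
f_\Delta(t)\preceq\sum_{A\text{ facet of }\Omega}
t^{i(A)}(1+t)^{r-d'-i(A)}\,\Phi_{c-a(A)}(t).
\end{equation}

Fix $k$; we may assume that $0\leq k\leq r$. For $0\leq a\leq c$ and
$0\leq i\leq d_1$, let $w_a(i)$ be the coefficient of $t^k$ in
$t^i(1+t)^{r-d'-i}\Phi_{c-a}$. We check the hypotheses of
Proposition~\ref{weights} with $\ell=\min\{d_1,k\}$.

Let $u_j=\binom{r-j}{k-j}$ for $j\leq k$, and $u_j=0$ for $j>k$. For $j\leq r$
this is the coefficient of $t^k$ in $t^j(1+t)^{r-j}$. We have
$u_{j+1}/u_j=(k-j)/(r-j)$ for $j<k$, so $u$ is log-concave of length $k$.

If $m=2$, then \eqref{skeleton} shows that $w_a(i)=g_{c-a}(i)$, in the notation
of Lemma~\ref{monotone} with $\delta=d_2$. That lemma says that the quotient
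\eqref{ratio} is non-increasing.

Let $m>2$, fix $a\geq1$ and put $b=c-a$. The polynomial $\Phi_b$ is a product of
factors $(1+t)+b_\nu t$. We obtain $\Phi_{b+1}$ from it by raising a smallest
part, say $b_1$, by one. Let $u'$ be the sequence obtained from $u$ by applying
successively the operations $u_j\mapsto u_j+b_\nu u_{j+1}$ for $\nu\neq1$. It is
log-concave of length $k$, and
\[
w_a(i)=u'_i+b_1u'_{i+1},\qquad w_{a-1}(i)=u'_i+(b_1+1)u'_{i+1}.
\]
Now Lemma~\ref{monotone}, applied to $u'$ with $\delta=1$ and with $b_1$ in
place of $b$, shows that \eqref{ratio} is non-increasing.

In both cases $w_a(i)$ is positive for $i\leq\ell$ and zero for
$\ell<i\leq d_1$. So \eqref{total} and Proposition~\ref{weights} give
$f_{k-1}(\Delta)\leq\max_aW_a$. By \eqref{skeleton}, the number $W_a$ is the
coefficient of $t^k$ in
\[
\sum_{i=0}^{d_1}N_a(i)\,t^i(1+t)^{r-d'-i}\,\Phi_{c-a}
=(1+t)^{r-d}B_{a,d_1}\Phi_{c-a}.
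\]
By \eqref{fmodel} this is the $f$-polynomial of one of the complexes $M(\ba)$.
\end{proof}

\begin{ex}\label{depends}
Consider seven sets $C\times J$, where $C\subset\R^2$ is convex and $J$ is an
interval, such that no five of them have a common point. Here $c=3$. The
$f$-polynomials of $M(3,0)$ and $M(2,1)$ are
\[
1+7t+21t^2+25t^3+10t^4\qquad\text{and}\qquad1+7t+20t^2+26t^3+12t^4,
\]
and those of $M(1,2)$ and $M(0,3)$ are coefficientwise smaller than the second
one. So there are at most $21$ intersecting pairs, $26$ intersecting triples and
$12$ intersecting quadruples. The first maximum and the other two come from
different vectors $\ba$.
\end{ex}

When the factors have the same dimension, one choice of $\ba$ serves for all
$k$. We call $\ba$ \emph{balanced} if its entries differ by at most one.

\begin{lem}\label{balanced}
Let $d_1=\cdots=d_m=\delta$, and let $\ba^*$ be balanced with $|\ba^*|=c$. Then
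$f_{M(\ba)}\preceq f_{M(\ba^*)}$ for all $\ba$ with $|\ba|=c$.
\end{lem}

\begin{proof}
It suffices to show that
$B_{a,\delta}B_{b+1,\delta}\preceq B_{a+1,\delta}B_{b,\delta}$ for $a<b$. Put
$P_a=\sum_{j<\delta}\binom{a+\delta}{j}t^j$. Then
$B_{a,\delta}=P_a+\binom{a+\delta}{\delta}t^\delta$ and
$B_{a+1,\delta}=B_{a,\delta}+tP_a$. Hence
\[
B_{a+1,\delta}B_{b,\delta}-B_{a,\delta}B_{b+1,\delta}
=t^{\delta+1}\left(\binom{b+\delta}{\delta}P_a
-\binom{a+\delta}{\delta}P_b\right).
\]
The coefficients on the right are non-negative, because
$\binom{x}{\delta}/\binom{x}{j}$ increases with the integer $x\geq\delta$ when
$j<\delta$.
\end{proof}

\begin{cor}\label{equal}
Consider $n$ Cartesian products of convex sets in $\R^\delta\times\R^\delta$,
no $r+1$ of which have a common point, where $2\delta\leq r\leq n$. Put
$n_1=\lfloor(n-r)/2\rfloor+\delta$ and $n_2=\lceil(n-r)/2\rceil+\delta$. Then
the number of intersecting $k$-element subfamilies is at most
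\[
\sum_{i=0}^{\delta}\sum_{j=0}^{\delta}
\binom{n_1}{i}\binom{n_2}{j}\binom{r-2\delta}{k-i-j},
\]
and a single family attains this bound for all $k$.
\end{cor}

\begin{proof}
Combine Theorem~\ref{main}, Lemma~\ref{balanced} and \eqref{fmodel}.
\end{proof}

\begin{cor}\label{fractional}
Fix $d_1,d_2,k\geq1$ and $0<\beta<1$, and let
\[
\alpha=\max_{\substack{x,y\geq0\\x+y=1-\beta}}\
\sum_{\substack{i\leq d_1,\ j\leq d_2\\i+j\leq k}}
\frac{k!}{i!\,j!\,(k-i-j)!}\,x^iy^j\beta^{k-i-j}.
\]
Consider $n$ Cartesian products of convex sets in $\R^{d_1}\times\R^{d_2}$ such
that no point lies in more than $\beta n$ of them. Then at most
$(\alpha+o(1))\binom nk$ of the $k$-element subfamilies are intersecting, as
$n\to\infty$. The constant $\alpha$ is best possible.
\end{cor}

\begin{proof}
Apply Theorem~\ref{main} with $r=\lfloor\beta n\rfloor$. By \eqref{fmodel}, the
quotient $f_{k-1}(M(\ba))/\binom nk$ differs by $O(1/n)$, uniformly in $\ba$,
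from the sum above at $x=(1-\beta)a_1/c$ and $y=(1-\beta)a_2/c$.
\end{proof}

\section{The $f$-polynomial for arbitrarily many factors}

In this section there is no restriction on $m$ or on the dimensions. In place of
a single coefficient of the $f$-polynomial we estimate its values.

\begin{thm}\label{values}
Let $\Delta=\Delta_1\cap\cdots\cap\Delta_m$, where $\Delta_\nu$ is a
$d_\nu$-Leray complex on $[n]$. If the faces of $\Delta$ have at most $r$
elements, where $d\leq r\leq n$, then
\[
f_\Delta(t)\leq\max_{|\ba|=n-r}f_{M(\ba)}(t)
\qquad\text{for every real number } t>0.
\]
\end{thm}

\begin{proof}
We use induction on $m$. The case $m=1$ is Lemma~\ref{single} with $i=0$. Let
$m\geq2$, fix $t>0$, and put $\lambda=t/(1+t)$, $d'=d-d_1$ and
$\Sigma=\Delta_2\cap\cdots\cap\Delta_m$. For $b\geq0$ set
\[
\varphi_b=(1+t)^{r-d'}\max_{b_2+\cdots+b_m=b}\
\prod_{\nu=2}^mB_{b_\nu,d_\nu}(t).
\]
In particular $\varphi_0=(1+t)^r$. If $F\in\Delta_1$ and $|F|=r+b$, then
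$f_{\Sigma[F]}(t)\leq\varphi_b$ by the induction hypothesis.

As $A$ runs through the faces of $\Sigma[F]^e$ which contain $[i]$, and $T$
through the subsets of $[i]$, the sets $A\setminus T$ are distinct faces of
$\Sigma[F]^e$. By \eqref{rho}, the value of $\rho_i(\Sigma[F])$ at $t$ is
therefore at most $\lambda^if_{\Sigma[F]}(t)$. Proposition~\ref{reduction}, with
$\Gamma=\Delta_1$ and $\delta=d_1$, now gives
\[
f_\Delta(t)\leq\sum_{A\text{ facet of }\Omega}\lambda^{i(A)}\varphi_{c-a(A)}.
\]
For the weights $w_a(i)=\lambda^i\varphi_{c-a}$ and $\ell=d_1$, the quotient
\eqref{ratio} equals
$(1+\lambda+\cdots+\lambda^{d_1-i})\,\varphi_{c-a}/\varphi_{c-a+1}$, which
decreases with $i$. By \eqref{skeleton},
$W_a=(1+t)^{-d_1}B_{a,d_1}(t)\,\varphi_{c-a}$. This is the value at $t$ of one
of the polynomials $f_{M(\ba)}$. So the theorem follows from
Proposition~\ref{weights}.
\end{proof}

\begin{cor}\label{top}
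Consider $n$ Cartesian products of convex sets in
$\R^{d_1}\times\cdots\times\R^{d_m}$, no $r+1$ of which have a common point,
where $d\leq r\leq n$. The following bounds hold, and both are attained.
\begin{enumerate}
\item[(a)] The number of intersecting $r$-element subfamilies is at most
\[
\max_{|\ba|=n-r}\ \prod_{\nu=1}^m\binom{a_\nu+d_\nu}{d_\nu}.
\]
\item[(b)] The number of all intersecting subfamilies, including the empty one,
is at most
\[
2^{r-d}\max_{|\ba|=n-r}\
\prod_{\nu=1}^m\sum_{j=0}^{d_\nu}\binom{a_\nu+d_\nu}{j}.
\]
\end{enumerate}
The same bounds hold for the faces of any complex $\Delta$ as in
Theorem~\ref{values}.
\end{cor}

\begin{proof}
For (a), divide the inequality of Theorem~\ref{values} by $t^r$ and let
$t\to\infty$. For (b), take $t=1$.
\end{proof}

\begin{rem}
The theorem of \cite{CKKKL} is the limit $t\to0$. Let all $d_\nu$ be equal to
$\delta$. We may add to each $\Delta_\nu$ all sets with at most $\delta$
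elements. Then $f_\Delta$ and $f_{M(\ba^*)}$ agree up to degree $\delta$, where
$\ba^*$ is balanced. By Theorem~\ref{values} and Lemma~\ref{balanced} we have
$f_\Delta(t)\leq f_{M(\ba^*)}(t)$ for all $t>0$. Hence
$f_\delta(\Delta)\leq f_\delta(M(\ba^*))$.
\end{rem}

Part (a) of Corollary~\ref{top} has the following algebraic form.

\begin{cor}\label{multiplicity}
Let $I_1,\ldots,I_m$ be proper monomial ideals in a polynomial ring $S$ over a
field of characteristic zero, with $\reg(S/I_\nu)\leq d_\nu$. If
$I=I_1+\cdots+I_m$ has height $c$, then the multiplicity of $S/I$ satisfies
\[
e(S/I)\leq\max_{|\ba|=c}\ \prod_{\nu=1}^m\binom{a_\nu+d_\nu}{d_\nu}.
\]
This bound is sharp for all $c$ and all $d_1,\ldots,d_m$.
\end{cor}

\begin{proof}
Polarization commutes with sums, and it preserves regularity, height and
multiplicity; see \cite[Section 1.6]{HH}. Adjoining variables does not change
these invariants either. So we may assume that $I_\nu$ is the Stanley--Reisner
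ideal of a complex $\Delta_\nu$ on $[n]$, and that $r=n-c\geq d$. By Hochster's
formula, $\Delta_\nu$ is $d_\nu$-Leray. The largest faces of
$\Delta_1\cap\cdots\cap\Delta_m$ have $r$ elements, and their number is
$e(S/I)$. Now apply Corollary~\ref{top}(a). Equality holds, for a maximizing
$\ba$, when $I_\nu$ is the $(d_\nu+1)$st power of an ideal generated by $a_\nu$
variables and the $m$ sets of variables are disjoint.
\end{proof}

We do not know whether Theorem~\ref{main} holds for all $d_1,\ldots,d_m$.
Proposition~\ref{reduction} needs no hypothesis on $\Sigma$. What is missing is,
first of all, an analogue of Lemma~\ref{single} for an intersection of two
arbitrary Leray complexes, since Theorem~\ref{main} bounds only $\rho_0$ of such
an intersection.

\end{document}
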